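\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problemA}{Problem A}
\newtheorem*{problemB}{Problem B}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\id}{id}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\C{\mathbb C}\def\B{\mathbb B}\def\F{\mathbb F}
\def\cG{\mathcal G}\def\cO{\mathcal O}\def\cN{\mathcal N}\def\cX{\mathcal X}

\title{Algebraic groups over the non-negative numbers}
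\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected algebraic groups descend, together with their group law and their inversion, to flat group schemes over the semirings $\N$, $\Q_+$ and $\R_+$. Over $\N$, only split tori do. Over $\Q_+$ and $\R_+$, a model of finite type exists precisely when the group is compact modulo a central split torus and a sign condition holds. In particular, abelian varieties descend, and every complex semisimple group has a unique affine model of finite type over $\R_+$, which belongs to its compact real form. Groups with compact real points descend already to $\N[1/p]$. Non-trivial split semisimple groups never descend.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Tits proposed in \cite{Tits} to regard the Weyl group $W$ of a Chevalley group $G$ as its group of points over a ``field of characteristic one''. This presupposes that $G$ is defined over a base below $\Z$. The known realizations of this idea all weaken the notion of a group. Connes and Consani \cite{CC} descend the variety $G$, but only the group law of the normalizer of a maximal torus. Lorscheid \cite{L1,L2} obtains group objects by enlarging the class of morphisms. Lorscheid and Thas \cite{LT} replace the group law by a ternary relation. The purpose of this text is to find out which groups exist below $\Z$ when nothing is weakened.

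We work with schemes over semirings, as introduced by To\"en and Vaqui\'e in \cite{TV}. They are a natural test for this question, since schemes over monoids and over blueprints have a base extension to $\N$. They also contain an actual semifield of characteristic one, the Boolean semifield $\B=\{0,1\}$ with $1+1=1$.

For a subring $R$ of $\R$, let $R_+$ be the semiring of its non-negative elements. A \emph{model} of a group scheme $G$ over $R$ is a group scheme $\cG$ over $R_+$ with $\cG\otimes_{R_+}R\simeq G$. As for models over a discrete valuation ring, one has to ask for flatness, or else the fibres need not be related to each other (Remark \ref{vacuous}). We arrive at two problems.

\begin{problemA}
Which connected algebraic groups have a flat model over $\N$, over $\Q_+$ or over $\R_+$?
\end{problemA}

\begin{problemB}
Does a split reductive group have a flat model $\cG$ such that $\cG(\B)$ is its Weyl group?
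\end{problemB}

The closest earlier result is due to Borger and Jun \cite{BJ}. They consider the obvious model of $\GL(n)$, the automorphism group of a free module. They show that its fibre over $\B$ is $\mathbb G_m^n\rtimes S_n$, as Tits' philosophy predicts, but that for $n\geq2$ it is not flat over $\N$, $\Q_+$ or $\R_+$. This concerns one model of one group. The following theorem treats all models of all connected groups, and it does not assume that either is affine. We write $G(\R)^0$ for the identity component of the Lie group $G(\R)$.

\begin{mainthm}\
\begin{enumerate}
\item A smooth group scheme of finite type over $\Z$ with connected fibres has a flat model over $\N$ if and only if it is a split torus.
\item A connected algebraic group $G$ over a subfield $k$ of $\R$ has a flat model of finite type over $k_+$ if and only if it contains a central $k$-split torus $T$ such that
\begin{equation}\tag{$*$}
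(G/T)(\R)\text{ is compact}\qquad\text{and}\qquad G(\R)^0\cap T(\R)=T(\R)^0 .
\end{equation}
In this case, the model can be chosen of finite presentation.
\item Let $p$ be a prime. Every flat quasi-projective group scheme $G$ over $\Z[1/p]$ with $G(\R)$ compact has a flat model of finite presentation over $\N[1/p]$.
\end{enumerate}
\end{mainthm}

This solves Problem A. The answer to Problem B is negative unless $W$ is trivial, because a flat model of a connected group has a single $\B$-point (Corollary \ref{onepoint}). So Tits' idea cannot be realized in this strict form. Semisimple groups do exist over $\R_+$, however, and they are classified by the Killing--Cartan list (Corollary \ref{killing}). It is the compact real form that descends, and not the split one. Over $\N[1/p]$ we prove only the sufficient condition (3), and not a classification.

Several ingredients are borrowed. That a positive antipode forces a monomial structure is the theme of the work of Lu, Yan and Zhu \cite{LYZ} on finite dimensional Hopf algebras with positive bases. Cones of strictly positive functions are standard examples in the theory of dimension groups \cite{EHS}. Our finiteness statements rest on Krivine's Positivstellensatz \cite{Kr}, used in the manner of Handelman \cite{Ha}.

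Section \ref{prelim} collects what we need about semirings. In section \ref{boolean}, we determine the fibre over $\B$ of a flat model and answer Problem B. Part (1) of the Main Theorem is proved in section \ref{natural}. In section \ref{positive}, we show that semirings of strictly positive functions are flat and finitely presented. In section \ref{construction}, we glue their spectra, which gives part (3) and the existence statement of (2). The converse is proved in section \ref{converse}. In section \ref{linear}, we treat linear groups and return to the Weyl group.

\section{Preliminaries on semirings}\label{prelim}

\noindent
Semirings are commutative, with $0$ and $1$. General references are \cite{Bo} and \cite{BJ}. A \emph{scheme} over a semiring is obtained by gluing spectra $\Spec A$, whose points are the prime ideals of $A$. See \cite{L3} for the equivalence with the definition in \cite{TV}. The principal open subsets $D(f)=\Spec A[1/f]$ form a basis of the topology, and $D(f_1),\dots,D(f_n)$ cover $\Spec A$ if and only if $\sum g_if_i=1$ for some $g_i\in A$.

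A scheme is \emph{flat} if it is covered by spectra of flat algebras. It is \emph{of finite type} if it is covered by finitely many spectra of finitely generated algebras. It is \emph{of finite presentation} if these algebras can be chosen finitely presented, with quasi-compact intersections of their spectra. Base extension is indicated by a subscript.

We will use the following criterion of Katsov \cite{Ka}, cf.\ \cite[section 3]{BJ}.

\begin{thm}\label{lazard}
For a module $V$ over a semiring $S$, the following are equivalent.
\begin{enumerate}
\item $V$ is flat.
\item $V$ is a filtered colimit of free modules.
\item Whenever $\sum r_if_i=\sum s_if_i$ with $r_i,s_i\in S$ and $f_i\in V$, there are $v_{ij}\in S$ and $g_j\in V$ such that $f_i=\sum_jv_{ij}g_j$ for all $i$ and $\sum_ir_iv_{ij}=\sum_is_iv_{ij}$ for all $j$.
\end{enumerate}
\end{thm}

Let $R\subset\R$ be a subring and $A$ a flat $R_+$-algebra. By (2), it inherits three properties from free modules.
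\begin{itemize}
\item It is \emph{cancellative}, so it embeds into its group completion $A_R$.
\item It is \emph{negative free}, that is, $a+b=0$ implies $a=b=0$.
\item It has \emph{refinements}: if $\sum a_i=\sum b_j$, then there are $c_{ij}\in A$ with $a_i=\sum_jc_{ij}$ and $b_j=\sum_ic_{ij}$.
\end{itemize}

In any module, we write $a\le b$ if $a+c=b$ for some $c$. The $\B$-algebra $A_\B$ is the largest quotient of $A$ with idempotent addition. Thus $a$ and $b$ have the same class $\bar a=\bar b$ in $A_\B$ if and only if $a\le nb$ and $b\le na$ for some integer $n\geq1$. If $A$ is negative free, then $\bar a=0$ only for $a=0$.

On a $\B$-module $V$, the relation $\le$ is a partial order and the sum is the supremum. Every $c\in V$ defines a $\B$-linear map
$$\varphi_c:V\longrightarrow\B,\qquad \varphi_c(v)=0\iff v\le c .$$

\begin{lemma}\label{tensor}
Let $V$ and $V'$ be $\B$-modules. If $v\otimes v'\le c\otimes c'$ in $V\otimes V'$ with $v\neq0$ and $v'\neq0$, then $v\le c$ and $v'\le c'$.
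\end{lemma}

\begin{proof}
Apply $\varphi_c\otimes\varphi_0$ and $\varphi_0\otimes\varphi_{c'}$.
\end{proof}

We denote the multiplication of a group scheme by $\mu$ and its unit by $e$. The coordinate semiring of an affine group scheme has a comultiplication $\Delta$, a counit $\epsilon$ and an antipode $\iota$. If $\Delta f=\sum a_i\otimes b_i$, then the group axioms give
\begin{equation}\label{hopf}
f=\sum\epsilon(b_i)\,a_i=\sum\epsilon(a_i)\,b_i\qquad\text{and}\qquad\epsilon(f)=\sum a_i\,\iota(b_i).
\end{equation}
When we write an element as a sum of pure tensors, we always omit the terms with a factor $0$.

\section{Group schemes over $\B$}\label{boolean}

\noindent
We call a $\B$-scheme \emph{integral} if it is irreducible and covered by spectra of semirings without zero divisors. For an abelian group $M$, let $\B[M]$ be the group semiring with basis $x^m$ ($m\in M$) and with $\Delta x^m=x^m\otimes x^m$.

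A homomorphism $A\to\B$ is determined by its kernel. So a $\B$-point of a scheme is determined by its image in the underlying space. An integral $\B$-scheme has a $\B$-point $\eta$ at its generic point. On every chart without zero divisors, it sends all non-zero elements to $1$.

\begin{prop}\label{overB}
Let $\cG$ be an integral group scheme over $\B$. Then $\cG(\B)=\{\eta\}$. If $\cG$ is covered by finitely many spectra of semirings without zero divisors, then one of them equals $\cG$, and $\cG\simeq\Spec\B[M]$ for an abelian group $M$.
\end{prop}

\begin{proof}
The translation by $g\in\cG(\B)$ is an automorphism of the scheme $\cG$, so it fixes $\eta$. Thus $g\eta=\eta$ and $g=e$. In particular, $e=\eta$.

We claim that any two points of $\cG$ have a common specialization. Let them be given by prime ideals $\mathfrak p\subset A$ and $\mathfrak p'\subset A'$ in two charts without zero divisors. Consider the prime ideals
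$$\mathfrak P=(\id\otimes\eta)^{-1}(\mathfrak p)\qquad\text{and}\qquad\mathfrak P'=(\eta\otimes\id)^{-1}(\mathfrak p')$$
of $A\otimes A'$. Since $\eta$ is the unit, $\mu$ maps them to $\mathfrak p$ and $\mathfrak p'$. It suffices to find a prime ideal that contains both, that is, to show that $1\notin\mathfrak P+\mathfrak P'$.

Suppose that $1\otimes1=\sum a_i\otimes a_i'+\sum b_j\otimes b_j'$, where the first sum lies in $\mathfrak P$ and the second in $\mathfrak P'$. Then $a=\sum a_i$ lies in $\mathfrak p$ and $b'=\sum b_j'$ lies in $\mathfrak p'$, so both differ from $1$. By Lemma \ref{tensor}, $a\le1$ and $b'\le1$. Hence $\varphi_a\otimes\varphi_{b'}$ sends $1\otimes1$ to $1$. But it sends every term of both sums to $0$. This contradiction proves the claim.

Let $U_1,\dots,U_n$ be the given charts. If none of them equals $\cG$, choose points $x_i\notin U_i$. A common specialization of $x_1,\dots,x_n$ lies in some $U_i$, and then $x_i\in U_i$, which is absurd. So $\cG=\Spec A$ is one of the charts, and $\epsilon(f)=1$ for all $f\neq0$.

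Let $f\ne0$ and $\Delta f=\sum a_i\otimes b_i$. Then \eqref{hopf} reads
$$f=\sum a_i=\sum b_i\qquad\text{and}\qquad 1=\sum a_i\,\iota(b_i).$$
If $f\le1$, then $\iota(b_i)\le1$ for all $i$, hence $1\le f$. So $1$ is the only non-zero element that is $\le1$. For arbitrary $f\neq 0$, it follows that $a_i\,\iota(b_i)=1$ for all $i$. Hence $f$ is a sum of units.

It also follows that a unit $u$ is the only non-zero element that is $\le u$. This gives $\Delta u=u\otimes u$. Suppose that $u\le u_1+\dots+u_n$ for units $u_j\neq u$. Iterating $\Delta$, we obtain $u^{\otimes n}\le\sum u_j^{\otimes n}$, and applying $\varphi_{u_1}\otimes\dots\otimes\varphi_{u_n}$ gives $1\le0$. Therefore the units form a basis, and $A=\B[M]$ with $M=A^\times$.
\end{proof}

\begin{cor}\label{onepoint}
Let $R\subset\R$ be a subring and $\cG$ a flat group scheme over $R_+$ such that $\cG_R$ is an integral scheme. Then $\cG_\B$ is integral and $\cG(\B)=\{\eta\}$. In particular, Problem B has no solution if the Weyl group is non-trivial.
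\end{cor}

\begin{proof}
Let $U=\Spec A$ be a non-empty flat chart. Then $A$ is a negative free subsemiring of the domain $A_R$. So $A_\B$ is non-zero and has no zero divisors, and $U_\B$ is irreducible. Two such charts $U$ and $U'$ meet, since $U_R$ and $U'_R$ do. Their intersection contains a third one, so $U_\B$ and $U'_\B$ meet as well. Thus $\cG_\B$ is integral, and Proposition \ref{overB} applies.
\end{proof}

\section{Group schemes over $\N$}\label{natural}

\noindent
The semiring $\N$ is local, with maximal ideal $\N-\{1\}$. This allows us to replace a model by its stalk at the unit.

\begin{thm}\label{overN}
Let $G$ be a smooth group scheme of finite type over $\Z$ with connected fibres. Then $G$ has a flat model over $\N$ if and only if $G$ is a split torus.
\end{thm}

\begin{proof}
A split torus has the model $\Spec\N[\Z^r]$. Conversely, let $\cG$ be a flat model of $G$. Note that $G$ is integral. Let $x$ be the image of the closed point under $e:\Spec\N\to\cG$, let $O$ be the stalk at $x$, and let $\epsilon:O\to\N$ be the induced map. It is a local homomorphism, and its composition with $\N\to\B$ is $\eta$ by Corollary \ref{onepoint}. This means that
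$$\epsilon(f)=0\iff f=0\qquad\text{and}\qquad\epsilon(f)=1\iff f\in O^\times .$$

If $\epsilon\otimes\epsilon$ takes the value $1$ on $\sum a_i\otimes b_i\in O\otimes O$, then the sum has a single term, and both of its factors are units. Hence $O\otimes O$ is local, with maximal ideal $(\epsilon\otimes\epsilon)^{-1}(\N-\{1\})$. The multiplication maps this closed point to $x$. Therefore $\mu:\Spec(O\otimes O)\to\cG$ factors through the monomorphism $\Spec O\to\cG$. The inversion fixes $x$, too. So $\Spec O$ is a subgroup of $\cG$, and we may apply \eqref{hopf} to $O$.

Let $f\neq0$ and $\Delta f=\sum a_i\otimes b_i$. Then
$$\epsilon(f)=\sum\epsilon(a_i)\epsilon(b_i)$$
is an equation between positive integers. If $f$ is a unit, there is a single term, and \eqref{hopf} gives $\Delta f=f\otimes f$. We show by induction on $\epsilon(f)$ that $f$ is a sum of units. If $\epsilon(a_i)<\epsilon(f)$ for all $i$, this follows from $f=\sum\epsilon(b_i)a_i$. Otherwise there is a single term $a\otimes b$, with $\epsilon(b)=1$, and then $f=\epsilon(a)\,b$ is a multiple of a unit.

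Put $M=O^\times$. The semiring $O$ embeds into $O_\Z$, which is a localization of the coordinate ring of an affine open subset of $G$. So the elements of $M$ are distinct group-like elements of the Hopf algebra $O_\Q$, and hence linearly independent. We conclude that $O=\N[M]$.

The ring $\Z[M]$ is a domain whose field of fractions is the function field of $G$. Thus $M$ is torsion free. This field is generated by a finitely generated subgroup $M'$ of $M$, and since $\Z[M]$ is free over $\Z[M']$, we have $M=M'$. So $\Spec\Z[M]$ is a split torus. The homomorphism $\Spec\Z[M]\to G$ is a flat monomorphism of finite presentation, hence an open immersion. It is surjective because the fibres of $G$ are connected.
\end{proof}

\section{Positive functions}\label{positive}

\noindent
In this section and the next, $R$ is either $\Z[1/p]$ or a subfield of $\R$. In the latter case, put $p=2$.

Let $V$ be a flat affine scheme of finite type over $R$, and let $K$ be a non-empty compact open subset of $V(\R)$. We study the $R_+$-algebra
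$$P(V)=\{0\}\cup\{f\in\cO(V)\mid f>0\text{ on }K\}.$$
Its group completion is $\cO(V)$, because regular functions are bounded on $K$. Since $R$ is dense in $\R$, the Stone--Weierstrass theorem shows that every continuous function on $K$ is a uniform limit of elements of $\cO(V)$.

A subsemiring $S$ of a ring $A$ is \emph{archimedean} if for every $f\in A$ there is an integer $n$ with $n\pm f\in S$. It is enough to check this for ring generators of $A$, in view of the identity
$$3n^2+fg=(n+f)(n+g)+n(n-f)+n(n-g).$$
Let $X_S$ be the set of ring homomorphisms $A\to\R$ that are non-negative on $S$. It is compact if $S$ is archimedean. Krivine's theorem (\cite{Kr}, see also \cite{BSS}) states: \emph{if $S$ is archimedean and $f\in A$ is strictly positive on $X_S$, then $nf\in S$ for some integer $n\geq1$.}

\begin{lemma}\label{krivine}
Let $A$ be an $R$-algebra and $S\subset A$ an archimedean $R_+$-subalgebra. Then $S$ contains every $f\in A$ that is strictly positive on $X_S$.
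\end{lemma}

\begin{proof}
Choose $\delta>0$ in $R$ with $f>\delta$ on $X_S$. There are integers $n,c\geq1$ such that $n(f-\delta)$ and $f+c$ lie in $S$. Write $p^k=ln+r$ with $0\le r<n$. Then
$$p^kf=ln(f-\delta)+r(f+c)+(ln\delta-rc),$$
and the last term is in $R_+$ for large $k$. Now divide by $p^k$.
\end{proof}

\begin{prop}\label{flat}
$P(V)$ is flat over $R_+$.
\end{prop}

\begin{proof}
We verify condition (3) of Theorem \ref{lazard} for a relation $\sum_{i=1}^m r_if_i=\sum_{i=1}^m s_if_i$. We may assume that $m\geq1$ and that all $f_i$ are non-zero. Let $L\subset R^m$ be the kernel of the linear form with coefficients $r_i-s_i$. Since $\cO(V)$ is flat over $R$, the vector $f=(f_i)$ lies in $L\otimes_R\cO(V)$. Its values on $K$ have strictly positive coordinates. So they lie in the interior of the polyhedral cone $C=L_\R\cap\R_+^m$, relative to $L_\R$.

Choose $v_1,\dots,v_n\in L\cap R_+^m$ that generate $C$ as a cone and $L$ as an $R$-module. This is possible since $C$ is defined over $R$ and has interior points. Let $\psi:R^n\to L$ be the corresponding surjection, and choose $g^0\in\cO(V)^n$ with $\psi(g^0)=f$.

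Every interior point of $C$ is a combination of the $v_j$ with strictly positive coefficients. As $\psi_\R$ has a linear section, the coefficients can locally be chosen to vary continuously. A partition of unity yields a continuous map $\gamma:K\to\R_{>0}^n$ with $\psi(\gamma)=f$. The map $\gamma-g^0$ takes values in $(\ker\psi)_\R$. We approximate it by an element $h$ of $\ker\psi\otimes_R\cO(V)$ so closely that $g=g^0+h$ lies in $P(V)^n$. Then $f=\sum g_jv_j$, as required.
\end{proof}

\begin{prop}\label{fp}
$P(V)$ is finitely presented over $R_+$, and $X_{P(V)}=K$.
\end{prop}

\begin{proof}
Choose generators $x_1,\dots,x_n$ of the $R$-algebra $\cO(V)$ with $|x_i|<1$ on $K$. The real points of $V$ outside $K$ at which all $|x_i|\le1$ form a compact set, since $K$ is open. Choose $g\in\cO(V)$ that is negative on this set and positive on $K$. The $R_+$-subalgebra $S$ of $P(V)$ generated by $g$ and the $1\pm x_i$ is archimedean in $\cO(V)$, and $X_S=K$. By Lemma \ref{krivine}, $S=P(V)$.

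Let $y_1,\dots,y_N$ be non-zero generators of $P(V)$. We define a quotient $A$ of $R_+[Y_1,\dots,Y_N]$ by two finite sets of relations, all of which hold in $P(V)$.
\begin{enumerate}
\item Choose finitely many generators of the kernel of $R[Y]\to\cO(V)$. Write each as a difference $F-F'$ with $F,F'\in R_+[Y]$, and impose $F=F'$.
\item Choose $c_0,C_0>0$ in $R$ with $c_0<y_i<C_0$ on $K$ for all $i$. Write $y_i-c_0=F_i(y)$ and $C_0-y_i=F_i'(y)$ with $F_i,F_i'\in R_+[Y]$, and impose $Y_i=c_0+F_i$ and $Y_i+F_i'=C_0$.
\end{enumerate}
By (1), the group completion of $A$ is $\cO(V)$. So the surjection $A\to P(V)$ is an isomorphism if $A$ is cancellative. By (2), every non-zero $a\in A$ satisfies $c\le a\le C$ in $A$ for some constants $c,C>0$ in $R$.

Suppose that $a+d=b+d$ in $A$. Then $a$ and $b$ have the same image in $P(V)$, so if one of them is zero, then so is the other. Otherwise, write $a=a'+c$ and $b=b'+c$ with a constant $c>0$. Since $c+d\le C$ for some constant $C$, we get $a'+C=b'+C$. By induction, $na'+C=nb'+C$ for all $n\geq 1$. Taking $n=p^k$ gives
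$$a'+p^{-k}C=b'+p^{-k}C.$$
For large $k$, we have $p^{-k}C\le c$, and thus $a=b$.
\end{proof}

\begin{lemma}\label{product}
Let $(V',K')$ be a second pair of the same kind, and define $P(V\times V')$ with respect to $K\times K'$. Then $P(V)\otimes_{R_+}P(V')=P(V\times V')$.
\end{lemma}

\begin{proof}
The left hand side is flat, so it embeds into its group completion $\cO(V\times V')$. Its image $S$ is archimedean and contained in $P(V\times V')$. By Proposition \ref{fp}, $X_S=K\times K'$. We conclude by Lemma \ref{krivine}.
\end{proof}

\begin{lemma}\label{unity}
If $f_1,\dots,f_n\in P(V)$ generate the unit ideal of $\cO(V)$, then they generate the unit ideal of $P(V)$.
\end{lemma}

\begin{proof}
Let $\sum g_if_i=1$ with $g_i\in\cO(V)$. Choose $h\in\cO(V)$ close to $1/\sum f_i$ on $K$ and put $r=1-h\sum f_i$. Then $\sum(h+rg_i)f_i=1$. If the approximation is good enough, all $h+rg_i$ are positive on $K$.
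\end{proof}

\section{Construction of models}\label{construction}

\begin{df}
A \emph{positive torsor} consists of a flat quasi-projective $R$-scheme $Q$, a torsor $\pi:X\to Q$ under a split torus $T=\Spec R[M]$, and a non-empty open subset $H$ of $X(\R)$ such that $K=\pi(H)$ is compact and every fibre of $H\to K$ is an orbit of $T(\R)^0$. A \emph{morphism} of positive torsors is a morphism $X\to X'$ that is equivariant for a homomorphism $T\to T'$ and maps $H$ into $H'$.
\end{df}

Products of positive torsors are formed factor by factor. Note that $K$ is open in $Q(\R)$. We call an affine open subset $V$ of $Q$ \emph{good} if $K\subset V(\R)$ and if there is a trivialization $\pi^{-1}(V)\simeq V\times T$ that identifies $H$ with $K\times T(\R)^0$. An affine open subset of a good one is good if it contains $K$. In particular, the intersection of two good subsets is good.

\begin{lemma}\label{good}
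Every open subset $\Omega$ of $Q$ that contains $K$ is a union of good subsets.
\end{lemma}

\begin{proof}
Let $q\in\Omega$. We first find an affine open $V\subset\Omega$ that contains $q$ and $K$. Let $\bar Q$ be the closure of $Q$ in a projective space, and let $g_1,\dots,g_n$ be forms of equal positive degree with zero set $\bar Q-\Omega$. Say $g_1(q)\neq0$. One of the forms $\sum g_i^2$ and $g_1^2+\sum g_i^2$ does not vanish at $q$. Neither vanishes at a point of $K$. We let $V$ be the complement in $\bar Q$ of the zero set of this form.

For $m\in M$, let $s_1,\dots,s_l$ generate the invertible $\cO(V)$-module of functions of weight $m$ on $\pi^{-1}(V)$. Consider the positive function $\sigma=(\sum s_j^2)^{1/2}$ on $H$. The quotients $s_j/\sigma$ are invariant under $T(\R)^0$, so they are continuous functions on $K$. Approximate them by $h_j\in\cO(V)$ and put $a=\sum h_js_j$. Then $a/\sigma$ is close to $1$, so $a$ is positive on $H$. After adding $p^{-k}s_j$ for a suitable $j$ and a large $k$ if necessary, $a$ does not vanish above $q$ either.

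We do this for a basis of $M$. The resulting functions trivialize $\pi$ in the required way over an open subset of $V$ that contains $q$ and $K$. Finally, we apply the first step to this subset.
\end{proof}

\begin{prop}\label{functor}
There is a functor $X\mapsto X_+$ from positive torsors to flat schemes of finite presentation over $R_+$ that preserves finite products and satisfies $(X_+)_R=X$, naturally in $X$.
\end{prop}

\begin{proof}
For a good subset $V$, let $A_m(V)$ consist of $0$ and of the functions of weight $m$ on $\pi^{-1}(V)$ that are strictly positive on $H$. Put $A(V)=\bigoplus_mA_m(V)$. This is isomorphic to $P(V)[M]$. So it is flat and finitely presented by Propositions \ref{flat} and \ref{fp}, and its group completion is $\cO(\pi^{-1}(V))$. For non-zero $f\in P(V)$, the principal open subset $V_f$ is good, and $A(V_f)=A(V)[1/f]$.

Let $V'\subset V$ be good. If $g_1,\dots,g_n$ generate the ideal of $V-V'$, then so do $s=\sum g_i^2$ and the elements $Cs+g_i$, and these lie in $P(V)$ for a large integer $C$. So we can write $V'=\bigcup V_{f_i}$ with finitely many non-zero $f_i\in P(V)$. For any such choice, the $f_i$ generate the unit ideal of $P(V')$ by Lemma \ref{unity}, and
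$$A(V)[1/f_i]=A(V_{f_i})=A(V')[1/f_i].$$
Hence $\Spec A(V')\to\Spec A(V)$ is an open immersion with image $\bigcup D(f_i)$. This description shows that $V'\mapsto\Spec A(V')$ takes intersections to intersections and coverings to coverings. We can therefore glue the schemes $\Spec A(V)$ to a scheme $X_+$. By Lemma \ref{good}, finitely many good subsets cover $Q$. So $X_+$ is flat and of finite presentation, and $(X_+)_R=X$.

Consider a morphism $X\to X'$ of positive torsors. The induced map $Q\to Q'$ sends $K$ into $K'$. By Lemma \ref{good}, $Q$ is covered by good subsets $V$ that map into good subsets $V'$ of $Q'$. The pullback of a homogeneous function that is positive on $H'$ is homogeneous and positive on $H$. This gives homomorphisms $A(V')\to A(V)$. They are compatible with restriction and composition, so they define $X_+\to X_+'$ functorially.

The functor sends $\Spec R$ to $\Spec R_+$. Products of good subsets are good, so it preserves products by Lemma \ref{product}.
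\end{proof}

\begin{thm}\label{existence}
A group scheme $G$ over $R$ has a flat model of finite presentation over $R_+$ in each of the following cases.
\begin{enumerate}
\item $G$ is flat and quasi-projective, and $G(\R)$ is compact.
\item $R$ is a field, and $G$ is a connected algebraic group with a central split torus $T$ that satisfies $(*)$.
\end{enumerate}
\end{thm}

\begin{proof}
In the first case, let $T$ be trivial. In both cases, $Q=G/T$ is flat and quasi-projective. Put $H=G(\R)^0$. Its image in $Q(\R)$ is the compact group $Q(\R)^0$, and the fibres are the cosets of $H\cap T(\R)=T(\R)^0$. So $G\to Q$ is a positive torsor. Since $T$ is central, the multiplication, the unit and the inversion of $G$ are equivariant for those of $T$. Thus $G$ is a group object in the category of positive torsors, and $G_+$ is a group scheme by Proposition \ref{functor}.
\end{proof}

\begin{ex}
Every abelian scheme over $\Z[1/p]$ is projective and thus descends to $\N[1/p]$. For instance, the elliptic curve $X_0(11)$ comes from a flat group scheme over $\N[1/11]$.

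There are semisimple group schemes over $\Z$ with compact real points, such as the special orthogonal group of the lattice $E_8$ and forms of $G_2$, $F_4$ and $E_8$ (see \cite{Gr}). For every prime $p$, they acquire a flat model over $\N[1/p]$ after inverting $p$. By Theorem \ref{overN}, they have none over $\N$.
\end{ex}

\section{Group schemes over $k_+$}\label{converse}

\noindent
Let $k$ be a subfield of $\R$. The following converse of Theorem \ref{existence} (2) completes the proof of the Main Theorem.

\begin{thm}\label{necessity}
Let $\cG$ be a flat group scheme of finite type over $k_+$ such that $G=\cG_k$ is connected. Then $G$ contains a central $k$-split torus $T$ that satisfies $(*)$.
\end{thm}

\begin{proof}
The scheme $G$ is smooth and geometrically integral. We cover $\cG$ by finitely many spectra of flat, finitely generated algebras. By Corollary \ref{onepoint} and Proposition \ref{overB}, one of these charts $U=\Spec A$ satisfies
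$$U_\B=\cG_\B=\Spec\B[M].$$
The group $M$ is finitely generated since $A$ is.

\smallskip
\emph{Step 1: $A$ is graded by $M$.} Let $A_m$ consist of $0$ and of the elements of $A$ with class $x^m$. Then $A_m\neq0$ and $A_mA_n\subset A_{m+n}$. Note that $b\le a$ and $a\in A_m$ imply $b\in A_m$.

Let $a\in A$. For each $x^m$ that occurs in $\bar a$, choose a non-zero $a_m\in A_m$. Then $a\le\sum na_m$ for some $n$. By refinement, $a=\sum b_m$ with $b_m\le na_m$, so $b_m\in A_m$. Suppose that $\sum b_m=\sum b_m'$ are two such decompositions, and let $(c_{mn})$ be a refinement. Then $c_{mn}\in A_m\cap A_n$, which is $0$ for $m\ne n$. Hence $b_m=b'_m$, and
$$A=\bigoplus_{m\in M}A_m.$$
Likewise, an element of $A\otimes A$ with class $x^m\otimes x^n$ is homogeneous of degree $(m,n)$.

\smallskip
\emph{Step 2: positive points.} Every point of $\cG(\R_+)$ reduces to $\eta\in\cG(\B)$. So it lies in $U$, and all non-zero elements of $A$ are strictly positive on it. We may thus identify $H=\cG(\R_+)$ with a subgroup of $G(\R)$. Fix finitely many non-zero homogeneous generators of $A$. Then $H$ is the set of points of $U(\R)$ at which they are all non-negative, and also the set at which they are all positive. So $H$ is open and closed in $U(\R)$. Being an open subgroup of $G(\R)$, it contains $G(\R)^0$.

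\smallskip
\emph{Step 3: the grading comes from a central subgroup.} The units of $\B[M\times M]$ are the monomials, and the other elements form a prime ideal. Its preimage in $A\otimes A$ is a point of $U\times U$ that $\mu$ maps into $U$, because $U_\B=\cG_\B$. So there is an $F\in A\otimes A$ whose class is a monomial and such that $\mu$ maps $D(F)$ into $U$. By Step 1, $F$ is homogeneous. We obtain a homomorphism
$$\mu^*:A\longrightarrow(A\otimes A)[1/F]$$
whose base extension to $\B$ sends $x^m$ to $x^m\otimes x^m$. By Step 1 again, $\mu^*$ maps $A_m$ to elements of degree $(m,m)$.

The grading defines an action of $D=\Spec k[M]$ on $U_k$. For $d\in D(\C)=\Hom(M,\C^\times)$ and $g\in U(\C)$, it is given by
\begin{equation}\label{action}
a(d\cdot g)=d(m)\,a(g)\qquad(a\in A_m).
\end{equation}
The statement about $\mu^*$ means that
$$(d\cdot g)\,g'=d\cdot(gg')=g\,(d\cdot g')\qquad\text{whenever }F(g,g')\neq0.$$
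Define the $k$-morphism $j:D\to G$ by $j(d)=d\cdot e$. Since $F(e,e)>0$, we can apply these equations to $(e,g)$ and to $(g,e)$ for all $g$ in a Zariski dense open subset. We get
$$j(d)\,g=d\cdot g=g\,j(d)$$
for these $g$, and then for all $g\in U(\C)$ by density. Hence $j$ is a homomorphism with central image. It is injective by \eqref{action}, since $a(e)>0$ for all non-zero $a\in A$. We identify $D$ with its image and let $T$ be its identity component. This is a central $k$-split torus.

\smallskip
\emph{Step 4: $T$ satisfies $(*)$.} By \eqref{action}, a point $d\in D(\R)$ lies in $H$ if and only if $d(m)>0$ for all $m$. Thus
\begin{equation}\label{sign}
H\cap D(\R)=\Hom(M,\R_{>0})=T(\R)^0 .
\end{equation}
Since $G(\R)^0\subset H$, this gives the second condition in $(*)$.

Choose $m_1,\dots,m_r\in M$ that form a basis of $M\otimes\Q$, and choose non-zero $a_i\in A_{m_i}$. Put
$$Z=\{h\in H\mid a_1(h)=\dots=a_r(h)=1\}.$$
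Then $H=T(\R)^0Z$ by \eqref{action}, and $Z$ is closed in $U(\R)$. Let $a$ be one of the homogeneous generators of $A$. There are $n\geq1$ and monomials $b$ and $b'$ in the $a_i$ such that $a^nb$ and $b'$ have the same degree, hence the same class in $A_\B$. So $a^nb\le Cb'$ for some integer $C$, and $a$ is bounded on $Z$. Therefore $Z$ is compact.

It follows that the image of $H$ in $(G/T)(\R)$ is a compact open subgroup. As $(G/T)(\R)$ has finitely many connected components, it is compact.
\end{proof}

\section{Linear groups and Weyl groups}\label{linear}

\noindent
We conclude with the affine case over $\R_+$, where models are unique. By a \emph{connected linear algebraic group over $\R_+$} we mean a group scheme $\Spec A$, where $A$ is a flat and finitely generated $\R_+$-algebra and $\Spec A_\R$ is connected.

Call a connected linear algebraic group $L$ over $\R$ \emph{compact} if $L(\R)$ is compact. Recall that such a group is reductive, and that $L(\R)$ is connected and is a maximal compact subgroup of $L(\C)$. We form $P(L)$ with respect to $K=L(\R)$.

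\begin{thm}\label{equivalence}
Base extension to $\R$ is an equivalence from the category of connected linear algebraic groups over $\R_+$ to the category of real algebraic groups of the form $T\times L$, where $T=\Spec\R[M]$ is a split torus and $L$ is compact. The model of $T\times L$ is $\Spec P(L)[M]$.
\end{thm}

\begin{proof}
Every homomorphism $T\times L\to T'\times L'$ maps $T$ into $T'$, so it is a morphism of positive torsors. Hence Proposition \ref{functor} provides the group schemes $\Spec P(L)[M]$ and descends all homomorphisms between their base extensions. The descent is unique since $P(L)[M]$ embeds into $\cO(T\times L)$. It remains to show that there are no other objects.

Let $\cG=\Spec A$ be a connected linear algebraic group over $\R_+$. We use the notation of the proof of Theorem \ref{necessity}, with $U=\cG$. Since $G/T$ is compact, $G$ is reductive. Let $L$ be the product of its derived group with its maximal anisotropic central torus. Then $L\to G/T$ is an isogeny, so $L$ is compact and $G=TL$. The finite group $(D\cap L)(\C)$ is central in $L(\C)$, so it lies in the maximal compact subgroup $L(\R)\subset H$. By \eqref{sign}, it is trivial. Thus $D=T$ and $G=T\times L$, and the grading of $A_\R=\cO(L)[M]$ is the one by the weights of $T$.

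Write $A_m=J_m\,x^m$. Then $J_m$ is contained in $P(L)$ and has group completion $\cO(L)$. Every element of $A_0=J_0$ is bounded above by an integer in $A_0$. So $A_0$ is archimedean in $\cO(L)$, and $X_{A_0}=L(\R)$. By Lemma \ref{krivine}, $A_0=P(L)$. Each $J_m$ is now an ideal of $P(L)$ that generates the unit ideal of $\cO(L)$. By Lemma \ref{unity}, $J_m=P(L)$. Hence $A=P(L)[M]$.
\end{proof}

A connected complex semisimple group has exactly one compact real form up to isomorphism. We obtain:

\begin{cor}\label{killing}
Every connected semisimple group over $\C$ is the base extension of a connected linear algebraic group over $\R_+$, which is unique up to isomorphism. Its group of $\R_+$-points is a maximal compact subgroup.\qed
\end{cor}

\begin{ex}
The groups $\SO(n)$ and $\SU(n)$ of positive definite forms descend to $\R_+$. By Theorem \ref{necessity}, the groups $\mathbb G_a$, $\SL(n)$ and $\GL(n)$ for $n\geq2$ have no flat model of finite type, affine or not. So the failure of flatness found in \cite{BJ} cannot be repaired by another model of finite type. The real torus with points $\C^\times$ is compact modulo $\mathbb G_m$, but it does not descend, since $-1$ lies in its identity component. Thus the second condition in $(*)$ cannot be omitted.
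\end{ex}

\begin{rem}
The Weyl group does occur as a group of $\B$-points, though for a disconnected group. Let $L$ be compact and let $N=\coprod_{w\in W}N_w$ be the normalizer of a maximal torus. Each $N_w(\R)$ is compact and non-empty. By Proposition \ref{functor}, $\cN=\coprod_w(N_w)_+$ is a flat group scheme of finite presentation over $\R_+$ with a homomorphism to $L_+$. Any two non-zero elements of $P(N_w)$ have the same class in $P(N_w)_\B$, so $\cN(\B)=W$. There is no homomorphism $\B\to\R_+$, and the surjection $\cN(\R_+)\to W$ need not split. So the lifting obstruction discussed in \cite{L1} does not arise here.
\end{rem}

\begin{rem}\label{vacuous}
Without flatness, Problem B has meaningless solutions. Let $G$ be any affine group scheme over $\Z$, with augmentation ideal $I$, and let $\Gamma$ be any finite group. Then $\Spec(\N\oplus I)$ is a model of $G$ whose fibre over $\B$ is trivial. The scheme $\Spec\N\amalg\coprod_{\Gamma-\{1\}}\Spec\B$ is a subgroup of the constant group scheme $\Gamma$ over $\N$. It becomes trivial over $\Z$ and equal to $\Gamma$ over $\B$. The product of these two group schemes is a model of $G$ whose group of $\B$-points is $\Gamma$.
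\end{rem}

\end{document}
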